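# Magnetoplasmons bound to a mobile valence hole at every integer filling factor ν ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intraband excitations of a two-dimensional electron gas containing one mobile valence hole are studied analytically in the strong-field limit, at arbitrary integer filling factor $\nu$. A dipole-allowed magnetoplasmon–hole bound state is proved to exist above the three-particle continuum if and only if $\nu\ge2$. For $\nu\ge3$ it splits off from a finite-momentum maximum of the magnetoplasmon dispersion. At large $\nu$ it is unique. Its blue shift then grows as $\nu^{1/2}$, its binding energy falls as $\nu^{-7/2}$, and its oscillator strength falls as $\nu^{-4}$. All three coefficients are obtained in closed form.

---

The observation of the charged exciton $X^-$ in quantum wells [1] raised the question of how a mobile positive charge alters the far-infrared response of electrons in a magnetic field. Magnetic translations impose an exact selection rule on this response [2]. Nickel *et al.* [3,4] found that excess electrons shift the internal $X^-$ transitions to the blue, and attributed the shifted lines to magnetoplasmons bound to the valence hole. Their calculations treated two filling factors. They gave a resonance inside the continuum at $\nu=1$ and a true bound state above it at $\nu=2$. No such lines were observed for $\nu>2$ [4]. Related modes are known for fixed donors in quantum wells [5] and in graphene [6], and complexes of a magnetoplasmon with a conduction-band vacancy have been studied at $\nu=2$ [7]. To our knowledge, the mobile-hole problem has not been solved for any $\nu>2$. Here we decide the existence question at every integer $\nu$ and determine the state asymptotically in high Landau levels (LL's).

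We use the model of Ref. [3]: strictly 2D carriers, Coulomb interactions, a compensating background, and no LL mixing. The strong-field limit is taken at fixed $\nu$, and accidental resonances between electron and hole cyclotron energies are excluded. Initially the two spin species fill $\lceil\nu/2\rceil$ and $\lfloor\nu/2\rfloor$ levels, and the valence hole is in its zero LL. The photon promotes an electron from the top filled level $n$ of either spin to level $n+1$. Lengths are in units of $l_B$. Energies are measured from $\hbar\omega_{\rm ce}$ in units of $e^2/\epsilon l_B$, so that $E_0=\sqrt{\pi/2}$.

Put $a=n+1$, $t=q^2/2$ and $\ell_n=L_n^1/a$. The LL form factors and the projected Coulomb potentials are

$$
f_n(q)=L_n(t)e^{-t/2},\qquad g_n(q)=\sqrt{at}\,\ell_n(t)e^{-t/2},\qquad U_{mn}(r)=\int_0^\infty J_0(qr)f_mf_n\,dq .
$$

The functions $f_n$ and $g_n$ are the $(n,n)$ and $(n+1,n)$ elements of a unitary displacement operator. They obey $f_n-f_{n+1}=\sqrt{t/a}\,g_n$. Each $U_{mn}$ is the potential of a normalized positive charge distribution. For $U_{n+1,n}$ this distribution is $g_n^2(\rho)/2\pi$, with mean square radius $4a$.

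Without the hole, the excitations of momentum $K$ are described by the spin matrix [8]

$$
\Omega_{\sigma\sigma'}(K)=\Delta_{n_\sigma}(K)\delta_{\sigma\sigma'}+\frac{g_{n_\sigma}(K)g_{n_{\sigma'}}(K)}{K},\qquad \Delta_n=\Sigma_n-U_{n+1,n}(K), \tag{1}
$$

where $\Sigma_n=U_{n+1,n}(0)$ and $\Sigma_0=E_0/2$. At $\nu=1$ there is only one component. The largest eigenvalue $\omega(K)$ is the magnetoplasmon dispersion. It satisfies

$$
P+\min_\sigma\Delta_{n_\sigma}\le\omega\le P+\max_\sigma\Delta_{n_\sigma},\qquad P=\sum_\sigma g_{n_\sigma}^2/K . \tag{2}
$$

To include the hole, let $\mathbf R_e,\mathbf R_c,\mathbf R_v$ be the guiding centers of the excited electron, its vacancy and the valence hole. The commutator $[R_x,R_y]$ is $i$ for the first and $-i$ for the other two. Define

$$
\mathbf r=\mathbf R_e-\mathbf R_v,\qquad \hat z\times\mathbf p=\mathbf R_e-\mathbf R_c,\qquad \mathbf C=\mathbf R_c+\mathbf R_v-\mathbf R_e .
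$$

Then $\mathbf r$ and $\mathbf p$ are canonically conjugate, and $\mathbf p$ is the magnetoplasmon momentum. Both commute with $\mathbf C$, which carries the oscillator quantum number $k$ of Ref. [2]. (A Bogoliubov transformation achieves the same separation [9].) The Hamiltonian becomes

$$
H=\Omega(|\mathbf p|)+V,\qquad V_n=W_n-U_{n+1,0}(|\mathbf r|),\qquad W_n=\int\frac{d^2q}{2\pi q}\,f_0f_n\,e^{i\mathbf q\cdot(\mathbf r-\hat z\times\mathbf p)} . \tag{3}
$$

Here $V$ is diagonal in spin, and $\|V\|\le\int f_0\,dq=\sqrt\pi$.

The photon creates a $\mathbf p=0$ pair with spin amplitudes $\sqrt{a_\sigma}$ and conserves $k$. The *dipole-allowed sector* therefore consists of rotationally invariant functions $\psi_\sigma(K)$, which for even $\nu$ must also be symmetric in $\sigma$. We work in this sector, with measure $K\,dK/2\pi$. In units of the cyclotron strength of one electron, a normalized state has oscillator strength

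$$
F=\frac1{2\pi}\Big|\sum_\sigma\sqrt{a_\sigma}\,\psi_\sigma(0)\Big|^2 .
$$

In this sector $(\mathbf r-\hat z\times\mathbf p)^2=r^2+p^2$, with eigenvalues $4m+2$. Thus $W_n$ is diagonal in $m$, with eigenvalues $\int f_0f_nL_m(q^2)e^{-q^2/2}dq$. These tend to zero, so $W_n$ is compact. The kernel $v_n(K,K')$ of $V_n$ is the angular average of

$$
T_n=2\pi f_0(q)\left[\frac{g_n(q)}{\sqrt{2a}}-f_n(q)\,\frac{1-\cos(\mathbf K\wedge\mathbf K')}{q}\right],\qquad q=|\mathbf K-\mathbf K'|, \tag{4}
$$

and is continuous. Since $H\le\Omega+W$, the continuum does not extend above $\omega_*=\sup_K\omega(K)$. Packets narrow in $K$ show that it reaches $\omega_*$. Any spectrum above $\omega_*$ thus consists of discrete bound states.

Our results for the dipole-allowed sector are as follows.

**(i)** At $\nu=1$ there is no state above $\omega_*=E_0/2$.

**(ii)** At every integer $\nu\ge2$ there is a bound state with energy $E_\nu>\omega_*$. For $\nu=2$, $\omega_*=E_0/2$. For $\nu\ge3$, $\omega_*$ is attained at a finite momentum $K_*>0$.

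**(iii)** For all sufficiently large $\nu$ there is exactly one such state. Let $x_*=1.3566\ldots$ maximize $\varphi(x)=2J_1^2(x)/x$. Put $\varphi_*=\varphi(x_*)$ and $\mu=\varphi_*(1-3/4x_*^2)$. Then, with ratios tending to one as $\nu\to\infty$,

$$
E_\nu\simeq\varphi_*\,\nu^{1/2},\qquad E_\nu-\omega_*\simeq\frac{4\sin^4x_*}{\mu}\,\nu^{-7/2},\qquad F\simeq\frac{2\pi x_*^2\sin^2x_*}{\mu\varphi_*}\,\nu^{-4}. \tag{5}
$$

The three coefficients are approximately $0.420$, $14.7$ and $106$. Every decimal bound below comes from evaluating the explicit expressions shown.

We begin with $\nu=1,2$. Write $U=U_{10}$ and $t=K^2/2$. Kummer's transformation gives

$$
U(K)=E_0e^{-t}\sum_{j\ge0}\frac{(\frac12)_j-\frac12(-\frac12)_j}{j!^2}\,t^j\ \ge\ U_-(t)\equiv E_0e^{-t}\left(\frac12+\frac{3t}4+\frac{7t^2}{32}+\frac{11t^3}{192}\right),
$$

because all terms are positive. The function $U_-$ is concave on $[0,2]$ and decreasing for $t\ge1$. Its endpoint values show that $U\ge E_0/2>2.55^{-1/2}$ for $t\le1.5$.

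For larger $t$ we use the fact that a unit ring of radius $\rho$ has in-plane potential at least $1/\max(K,\rho)$. This follows from Jensen's inequality, since the ring average of $\ln|\mathbf K-\boldsymbol\rho|$ is $\ln\max(K,\rho)$. A second application of Jensen's inequality gives

$$
U\ge\langle\max(K,\rho)^2\rangle^{-1/2}=\big[2t+2(t+2)e^{-t}\big]^{-1/2}. \tag{6}
$$

For $t\ge1.5$ the last term in the bracket is below $1.57$. Hence $U>Ke^{-t}$ everywhere, and $\omega_*=E_0/2$ for both $\nu=1$ and $\nu=2$.

At $\nu=2$ take the Gaussian $\psi\propto e^{-K^2/2}$. In units of $E_0$, it gives $(2/3)^{3/2}$ for each of $\langle U(r)\rangle$ and $\langle U(p)\rangle$, $2^{-1/2}$ for $\langle W_0\rangle$, and $2\cdot3^{-3/2}$ for $\langle P\rangle$. Therefore $\langle H\rangle>0.5033E_0>\omega_*$. This proves the existence of the state found numerically in Ref. [3].

At $\nu=1$, where $P=\sqrt{t/2}\,e^{-t}$, we need the two inequalities

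$$
U(K)\ge(K^2+2.55)^{-1/2},\qquad U(K)-P(K)\ge(K^2+5.6)^{-1/2}. \tag{7}
$$

The first follows from the bounds just given. For the second, $Z=U_--(2t+5.6)^{-1/2}$ is concave on $[0,2]$. It is enough to compare it with linear majorants of $P$ at the ends of each interval below. The first two majorants are rounded tangents to $P$, which is concave for $t\le1$.

| $t$ | majorant of $P$ | lower bounds on $Z$ at the ends |
|---|---|---|
| $[0,0.25]$ | $0.182+0.389t$ | 0.204, 0.280 |
| $[0.25,0.4]$ | $0.230+0.192t$ | 0.280, 0.309 |
| $[0.4,1.5]$ | 0.304 | 0.309, 0.305 |
| $[1.5,2]$ | 0.194 | 0.305, 0.242 |

On $[2,2.5]$ we have $Z\ge0.477-0.323>0.136\ge P$. For $t\ge2.5$, Eq. (6) and convexity give

$$
U-(2t+5.6)^{-1/2}\ge(2t+0.74)^{-1/2}-(2t+5.6)^{-1/2}\ge2.43\,(2t+3.17)^{-3/2}.
$$

The right side exceeds $P$ at $t=2.5$, and its ratio to $P$ increases thereafter. This establishes (7).

The map $A\mapsto A^{-1/2}$ is operator convex, being a positive superposition of the resolvents $(A+\lambda)^{-1}$. Equation (7) therefore yields

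$$
H-E_0/2\le W_0-2\sqrt2\,(r^2+p^2+8.15)^{-1/2}.
$$

The right side is diagonal in $m$, with eigenvalues

$$
\frac{\Gamma(m+\frac12)}{2\,m!}-\frac{2\sqrt2}{\sqrt{4m+10.15}} .
$$

For $m=0$ this is less than $0.8863-0.8877<0$. For $m\ge1$ it is negative because the first term is at most $1/(2\sqrt m)$. This proves (i).

For $\nu\ge3$ the binding mechanism is different. Suppose that $\omega$ attains its supremum at $K_*>0$ and that $v_n(K_*,K_*)>0$ for both spins. Take the top eigenvector of $\Omega(K_*)$, multiplied by a constant on $|K-K_*|<\eta$ and by zero elsewhere. After normalization, $\langle\Omega\rangle\ge\omega_*-C\eta^2$ and $\langle V\rangle\ge c\eta$. For small $\eta$ we obtain $\langle H\rangle>\omega_*$. Here and below, $c$ and $C$ denote positive constants.

Binding at a ring of extrema is a known mechanism [10,11]. In our problem its hypotheses are not automatic, because the hole attracts one member of the pair and repels the other. We shall prove that

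$$
v_n(K,K)>0\quad\text{if}\quad
\begin{cases}0<K\le1,& n=0,1,\\ 0<K^2\le5/(2a),& n\ge2,\end{cases} \tag{8}
$$

and then that $K_*$ always lies in this range. We use the classical bound that the $j$th zero of $L_n^\alpha$, $\alpha>-1$, exceeds $j_{\alpha,j}^2/(4n+2\alpha+2)$, where $j_{\alpha,j}$ is the $j$th positive zero of $J_\alpha$ (Ref. [12], Theorem 6.31.3). In particular, the zeros of $\ell_n$ obey $t_1>3.67/a$ and $t_2>12/a$.

To prove (8), let $h$ be the cosine of half the angle between $\mathbf K$ and $\mathbf K'$. Put $s=2K^2(1-h^2)$, $z^2=2K^2h^2s$ and $\theta=2(1-\cos z)/z^2$. Then $0\le1-\theta\le z^2/12$, and Eq. (4) becomes

$$
v_n(K,K)=4K\int_0^1e^{-s}\big[\ell_n(s)-\theta K^2h^2L_n(s)\big]\,dh .
$$

For $n=0,1$ and $K\le1$ we have $\ell_n\ge\max(L_n,0)$, so the integrand is positive in the interior.

Now let $n\ge2$, so that $K^2\le5/6$ and $s\le X\equiv2K^2\le5/a$. On this range $e^{-s/2}\le1-s/3$. Since $|f_n|\le1$, replacing $\theta$ by 1 changes the integral by at most

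$$
\frac{K^4}6\int_0^1h^4s\Big(1-\frac s3\Big)dh=\frac{2K^6}{105}\Big(1-\frac{8K^2}{27}\Big)<0.0084 . \tag{9}
$$

With $\theta=1$, use $L_n=(s\ell_n)'$ and integrate by parts. The integral becomes

$$
I=\int_0^1\ell_n(s)\,w(s)\,dh,\qquad w=e^{-s}\big[1-(K^2+\tfrac14)s+\tfrac12s^2\big].
$$

The weight $w$ decreases on $[0,X]$, because $e^sw'\le\frac32K^2-\frac54\le0$. Also $w(X)=e^{-2K^2}(1-K^2/2)>0.110$. Since $X<t_2$, the polynomial $\ell_n$ changes sign at most once, from plus to minus. Therefore $I\ge w(\min(t_1,X))\,A$, where termwise integration gives

$$
A=\int_0^1\ell_n\,dh=\frac{1-M}{2aX},\qquad M=\frac{L_a^{-1/2}(X)}{L_a^{-1/2}(0)}=\prod_j\Big(1-\frac X{X_j}\Big).
$$

Here $\sum_j1/X_j=2a$, and $X_2>9\pi^2/(16a+4)>5/a$. Thus $M\le e^{-2aX}$ for $X\le X_1$, and $M\le0$ on the rest of our range. It follows that $A\ge(1-e^{-10})/10$ and $I>0.0109$. This exceeds the error (9), which proves (8).

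To locate $K_*$ we need bounds that are uniform in the LL number. Put $t=K^2/2$ and $y=at$. We have $\ell_n=\prod_j(1-t/t_j)$, with $\sum t_j^{-1}=n/2$ and $\sum t_j^{-2}=(a^2-1)/12$. For $0\le u<1$,

$$
-u-\frac{u^2}{2(1-u)}\le\ln(1-u)\le-u-\frac{u^2}2 .
$$

Applying this to each factor gives

$$
\begin{aligned}
g_n^2&\le ye^{-y}&&(t\le t_1),\\
g_n^2&\le\gamma(y)\equiv ye^{-y-y^2/16}<0.348&&(t\le t_1,\ n\ge1),\\
g_n^2&\ge ye^{-y-y^2/10}&&(y\le\tfrac12).
\end{aligned} \tag{10}
$$

Moreover, $g_n^2\le1/e$ for all $t$. This is immediate for $n=0$. For $n\ge1$, the function $g=g_n$ obeys $t(tg')'+qg=0$, where here $q(t)=at-(t^2+1)/4$. The Sonin function $g^2+(tg')^2/q$ has derivative $-(tg')^2q'/q^2$. It is therefore nonincreasing from the first maximum of $g$, where $q>0$, up to $t=2a$. That maximum obeys (10). For $t\ge2a$, use that the block $\begin{pmatrix}f_n&-g\\ g&f_{n+1}\end{pmatrix}$ of a unitary operator is a contraction. Its element between $(1,1)/\sqrt2$ and $(1,-1)/\sqrt2$ is $g(1+\frac12\sqrt{t/a})$, so $g^2<0.344$.

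Next consider $\Delta_n$. Let $\chi(\rho/K)/\rho$ be the potential at radius $K$ of a unit ring of radius $\rho$. Then

$$
\Delta_n=K\int_0^\infty g_n^2(Ku)\,[1-\chi(u)]\,du .
$$

We saw above that $\chi(u)\ge\min(u,1)$. Also $\int_0^\infty(1-\chi)\,du=0$. Indeed, $2\pi\int_0^Y\chi\,du$ is the potential of a uniform disk of radius $Y$ at unit distance from its center, which equals $2\pi Y+O(1/Y)$. Hence $1-\chi$ equals $(1-u)_+$ minus a nonnegative function of integral $1/2$. It follows that

$$
D_n-\frac K{2e}\le\Delta_n\le D_n\equiv K\int_0^1(1-u)\,g_n^2(Ku)\,du . \tag{11}
$$

Using $g_n^2\le1/e$, or else (10) together with $u(1-u)\le1/4$, we find

$$
\Delta_n\le\frac K{2e}\quad(\text{all }K),\qquad\Delta_n\le\frac K8\,(1-e^{-y})\quad(t\le t_1). \tag{12}
$$

Finally, let $c_j=(\frac12)_j/j!$. The expansion $L_n=\sum_jc_{n-j}L_j^{-1/2}$ gives $\Sigma_n=E_0\sum_jc_jc_{n-j}c_{n+1-j}$. The weights $c_jc_{n-j}$ sum to one. For $n\ge1$, the value $c_1=1/2$ has weight at most $1/2$, and all other values are at most $3/8$. Thus

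$$
\Delta_n\le\Sigma_n\le\tfrac7{16}E_0<0.549\qquad(n\ge1). \tag{13}
$$

These bounds settle all $\nu\ge5$ at once. Let $N=\lceil\nu/2\rceil\ge3$ and $y=NK^2/2$. The corresponding variable for the other spin lies between $2y/3$ and $y$.

At $y=1/2$, Eq. (10) gives $g^2\ge0.2957$ for one spin and $g^2\ge0.2362$ for the other. It also gives $g^2(Ku)\ge0.2362u^2$ for both, so (11) yields $\Delta\ge-0.1643K$. By (2),

$$
\omega_*\ge\Big(0.5319-\frac{0.1643}3\Big)\sqrt N>0.477\sqrt N .
$$

For $1.25\le y\le3.6$, Eqs. (10) and (12) give

$$
\frac{\omega}{\sqrt N}\le\frac{\gamma(y)+0.348}{\sqrt{2y}}+\frac{\sqrt{2y}\,(1-e^{-y})}{24}.
$$

The first term decreases and the second increases. On $[1.25,1.3]$, $[1.3,1.6]$ and $[1.6,3.6]$, their sum is therefore below $0.475$, $0.474$ and $0.458$, respectively.

For $y\ge3.6$ and $K\le3$ we have $\omega\le(2/K+K/2)/e$. This convex function is below $0.44\sqrt N$ at one endpoint and below $0.80$ at the other. For $K\ge3$, Eq. (13) gives $\omega\le2/(3e)+0.549<0.80$. Since $0.80<0.477\sqrt3$ and $\omega(0)=0$, the supremum is attained at $0<K_*^2<5/(2N)$. This is inside the range (8) for both spins.

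For $\nu=3,4$ we use the explicit forms

$$
P_3=\sqrt{t/2}\,e^{-t}\big[1+\tfrac12(2-t)^2\big],\qquad P_4=\sqrt{t/2}\,e^{-t}(2-t)^2,
$$

$$
\Delta_n=E_0\sum_{j\ge1}\frac{(\frac12)_j(j-\frac12)\,\pi_n(j)}{j!^2}\,(-t)^j,\qquad\pi_0=1,\quad\pi_1=\frac{4j^2+7}8 .
$$

For $t\le1$ the terms alternate and decrease in magnitude from $j=3$ on. Three terms at $t=1/4$ give $\Delta_0,\Delta_1>-0.0589$. Hence $\omega_*>0.638$ for $\nu=3$, and $\omega_*>0.784$ for $\nu=4$.

For upper bounds, keep two terms of $\Delta_0$ and six terms of $\Delta_1$. This gives $\Delta_0\le-E_0t(\frac14-\frac9{32}t)$ and $\Delta_1\le-E_0t\,S(t)$, where, to five decimals,

$$
S=0.34375-0.80859t+0.69987t^2-0.35390t^3+0.12343t^4-0.03253t^5 .
$$

The polynomial $S$ decreases on $[0,0.8]$, with $S(0.6)>0.047$ and $S(0.8)>0.003$. Both $P_3$ and $P_4$ decrease on $[0.5,2]$. Using (12) for $t\ge0.8$, we obtain the following upper bounds.

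| $t$ | $P_3$ | $P_4$ | $\max(\Delta_0,\Delta_1)$ |
|---|---|---|---|
| $[0.5,0.6]$ | 0.645 | 0.683 | $-0.02$ |
| $[0.6,0.8]$ | 0.596 | 0.596 | 0 |
| $[0.8,0.9]$ | 0.489 | 0.489 | 0.141 |
| $[0.9,1.2]$ | 0.438 | 0.438 | 0.194 |
| $[1.2,2]$ | 0.308 | 0.308 | 0.250 |

For $t\ge2$, Jensen's inequality gives $\Delta_n\le\Sigma_n-(2t+8)^{-1/2}$ for $n=0,1$. With $u=t-2$,

$$
P_3\sqrt{2t+8}\le e^{-2-u}(4+u)(1+u^2/2)\le4e^{-2},
$$

and $P_4\le2P_3$. Hence $\omega<0.627$ for $t\ge2$ in both cases. Altogether, $K\ge1$ implies $\omega\le0.632$ for $\nu=3$ and $\omega\le0.663$ for $\nu=4$. Thus $0<K_*<1$, and (8) applies. This completes the proof of (ii).

We turn to large $\nu$. The calculation follows the pattern of weak-coupling theory for a degenerate dispersion [11]. Here, however, the interaction is nonlocal and both parts of $H$ depend on $\nu$, so we derive the estimates directly. From now on, constants are independent of $\nu$.

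Put $R=\sqrt\nu$ and $x=RK$. The Mehler–Heine formula [12] gives $g_n(x/R)\to J_1(x)$, locally uniformly with all derivatives. Differentiating the integral for $\Delta_n$ and applying the Cauchy–Schwarz inequality gives $|\Delta_n'|\le1$ and $|\Delta_n''|\le CR$. Consequently, near $x_*$,

$$
R^{-1}\Omega(x/R)\to\frac{\varphi(x)}2\begin{pmatrix}1&1\\1&1\end{pmatrix}\quad\text{in }C^2,
$$

and the convergence is uniform on bounded sets. Also $\omega/R\le2/(ex)+C/R$ for all $x$.

The product formula for $J_1$ shows that $\varphi$ is strictly log-concave up to its first zero. Beyond that zero, $\varphi<0.2$. So $x_*$ is the unique global maximum, and Bessel's equation gives $\varphi''(x_*)=-2\mu$.

Fix a small interval $J$ around $x_*$. For large $\nu$, $\omega(x/R)$ has a unique maximum at $x_\nu\to x_*$. With $\xi=x-x_\nu$, the function $G(x)=\omega_*-\omega(x/R)$ is comparable to $R\xi^2$ on $J$, and $G/(R\xi^2)\to\mu$ as $\xi\to0$, $\nu\to\infty$. Let $\Pi$ project on the upper branch of $\Omega$ with $x\in J$, and let $Q=1-\Pi$. Since $V$ is bounded,

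$$
QHQ\le(\omega_*-cR)\,Q . \tag{14}
$$

Represent $\Pi\psi$ by the scalar $u(x)=\sqrt{x/2\pi}\,\psi(x/R)/R$, where $\psi$ now denotes the upper-branch amplitude. The measure becomes $dx$. Then $\Pi V\Pi$ has kernel $R^{-3}\tau(x,x')$, where $\tau$ is $R\sqrt{xx'}\,v_n/2\pi$ sandwiched between the upper-branch eigenvectors. Equation (4) implies three properties.

(a) The kernel $\tau$ converges uniformly to $\sqrt{xx'}$ times the angular average of $J_1(|\mathbf x-\mathbf x'|)$, since the second term of (4) contributes $O(R^{-2})$. The identity $\int_0^{\pi/2}J_1(2x\sin\phi)\,d\phi=\sin^2x/x$ then gives

$$
\tau(x_\nu,x_\nu)\to\tau_*=\frac2\pi\sin^2x_*>0 .
$$

(b) In the scaled variables, $RT_n$ has a bounded gradient, and its second derivatives are bounded by $C/|\mathbf x-\mathbf x'|$. After angular averaging, $\tau$ is uniformly Lipschitz and $|\partial_x\partial_{x'}\tau|\le C(1+|\ln|x-x'||)$.

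(c) As matrix elements of a displacement operator, $f_n$ and $g_n$ have derivatives bounded by $CR$. For $x\in J$ and all $\mathbf K'$, this gives $|T_n|+R^{-1}|\nabla_{\mathbf K}T_n|\le CR^{-1}e^{-q^2/8}$. If we write $V\Pi\psi=\int_JV_x\,u(x)\,dx$, it follows that $\|V_x\|+\|\partial_xV_x\|\le CR^{-2}$.

To prove uniqueness, impose the single condition $\int_Ju\,dx=0$. In the quadratic form, $\tau$ may then be replaced by

$$
\tau(x,x')-\tau(x,x_\nu)-\tau(x_\nu,x')+\tau(x_\nu,x_\nu).
$$

By (b) and Hölder's inequality, this is at most $C|\xi\xi'|^{3/4}$ in magnitude. By (c), $\|V\Pi\psi\|\le CR^{-2}\int|\xi u|\,dx$. The Cauchy–Schwarz inequality and (14) now give

$$
\langle\psi|H-\omega_*|\psi\rangle\le\big(-cR+CR^{-3}+CR^{-5}\big)\int_J\xi^2|u|^2dx\le0 .
$$

By the min–max principle, at most one eigenvalue lies above $\omega_*$. By (ii), exactly one does.

Let $E_\nu-\omega_*=\mu R\kappa^2$. A constant trial function of width $cR^{-4}$ gives $\kappa\ge cR^{-4}$, and the boundedness of $V$ gives $\kappa\le CR^{-1/2}$. Eliminating $Q\psi$ from the eigenvalue equation, we obtain

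$$
\big[\mu R\kappa^2+G(x)\big]u(x)=\Phi(x)\equiv R^{-3}\int_J\tilde\tau(x,x')\,u(x')\,dx', \tag{15}
$$

where $\tilde\tau=\tau+R^3\langle V_x|Q(E_\nu-QHQ)^{-1}Q|V_{x'}\rangle$. By (c) and (14), the added term and its Lipschitz constant are $O(R^{-2})$, and $\|Q\psi\|\le CR^{-3}\|u\|_1$.

Write $u=u_0+u_1$ with $u_0=\Phi(x_\nu)/(\mu R\kappa^2+G)$. The Lipschitz bound on $\Phi$ gives

$$
|u_1|\le CR^{-4}\|u\|_1\,\frac{|\xi|}{\kappa^2+\xi^2}.
$$

Hence $\|u_1\|_1\le CR^{-4}\ln R\,\|u\|_1$ and $\|u_1\|_2\le CR^{-4}\kappa^{-1/2}\|u\|_1$. Since $\|u_0\|_2$ is comparable to $\kappa^{-1/2}\|u_0\|_1$, the correction $u_1$ is negligible in both norms, and $\Phi(x_\nu)\ne0$. The eigenfunction is thus asymptotically a Lorentzian of width $\kappa\to0$. Setting $x=x_\nu$ in the definition of $\Phi$ yields

$$
1\simeq R^{-3}\tau_*\,\frac{\pi}{\mu R\kappa},\qquad\text{so}\qquad\kappa\simeq\frac{2\sin^2x_*}{\mu R^4}.
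$$

This proves the first two formulas in (5). For the normalized state it also gives $|\int u\,dx|^2\simeq2\pi\kappa$.

For the oscillator strength, note that $\Omega(0)=0$, so $E_\nu\psi_\sigma(0)=(V\psi)_\sigma(0)$. The required kernel is $v_n(0,K')=2\pi f_0g_n/\sqrt{2a}$, whose norm is $O(R^{-1})$. The part $Q\psi$ therefore contributes only $O(R^{-4}\|u\|_1)$, and

$$
E_\nu\psi_\sigma(0)\simeq\frac1{\sqrt2}\,R^{-2}\sqrt{2\pi x_*}\,J_1(x_*)\int u\,dx .
$$

Inserting $a_\sigma\simeq R^2/2$, $E_\nu\simeq\varphi_*R$ and $J_1^2(x_*)=x_*\varphi_*/2$, we find $F\simeq\pi x_*^2\kappa/(\varphi_*R^4)$. This is the third formula in (5), and it completes the proof of (iii).

These results bear on the absence of blue-shifted lines for $\nu>2$ in Ref. [4]. Within the model used to interpret that experiment, the absence cannot be due to a loss of binding or to a selection rule. At large $\nu$ the line does fade, because it approaches the magnetoplasmon maximum and loses strength. Equation (5) is asymptotic, and we do not claim that it is accurate at small $\nu$. For the smaller filling factors covered by (ii), we have shown that the state obeys all dipole selection rules, but we have not bounded its strength from below. Finite well width, LL mixing and noninteger $\nu$ are outside the present treatment.

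In conclusion, the magnetoplasmon bound to a mobile valence hole, previously obtained numerically at $\nu=2$, exists above the continuum at every integer $\nu\ge2$, and it does not at $\nu=1$. From $\nu=3$ onward it is formed at a finite-momentum maximum of the magnetoplasmon dispersion. In high Landau levels it is unique and optically active, with the position, binding energy and strength given by Eq. (5).

---

[1] K. Kheng *et al.*, Phys. Rev. Lett. **71**, 1752 (1993).

[2] A. B. Dzyubenko and A. Yu. Sivachenko, Phys. Rev. Lett. **84**, 4429 (2000).

[3] H. A. Nickel, T. Yeo, C. J. Meining, D. R. Yakovlev, M. Furis, A. B. Dzyubenko, B. D. McCombe, and A. Petrou, arXiv:cond-mat/0106277.

[4] H. A. Nickel *et al.*, Phys. Rev. Lett. **88**, 056801 (2002).

[5] J.-P. Cheng *et al.*, Phys. Rev. Lett. **70**, 489 (1993); A. B. Dzyubenko and Yu. E. Lozovik, JETP **77**, 617 (1993); P. Hawrylak, Phys. Rev. Lett. **72**, 2943 (1994).

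[6] A. M. Fischer, A. B. Dzyubenko, and R. A. Römer, arXiv:0902.4176.

[7] V. A. Kuznetsov *et al.*, arXiv:1808.04554.

[8] Yu. A. Bychkov, S. V. Iordanskii, and G. M. Eliashberg, JETP Lett. **33**, 143 (1981); C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).

[9] A. B. Dzyubenko, arXiv:cond-mat/0001312.

[10] K. Pankrashkin, arXiv:0710.4790.

[11] C. Hainzl and R. Seiringer, arXiv:0808.3737.

[12] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975).
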